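# A short proof that Hölder potentials are hyperbolic for weakly hyperbolic one-dimensional maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Rivera-Letelier proved that if the pull-backs of a real or complex one-dimensional map shrink like $n^{-\beta}$, then every Hölder potential of exponent $\alpha>1/\beta$ is hyperbolic. We give a short, elementary proof of the full theorem. We find one backward orbit whose Birkhoff sums are bounded below, shadow it from every point, and count the ways of branching off once. The proof needs no smoothness in the real case, and it also covers potentials with modulus of continuity $o(t^{1/\beta})$.

## 1. Introduction

### Setting

Throughout, $f:Y\to Y$ and $J\subset Y$ are of one of two kinds.

- **(C)** $Y$ is the Riemann sphere with the spherical metric, $f$ is a rational map of degree at least $2$, and $J$ is its Julia set.
- **(R)** $Y$ is a compact interval, and $f$ is continuous and piecewise strictly monotone, with finitely many pieces. The set $J$ is compact, has at least two points, and satisfies $f^{-1}(J)=J$. The map $f|_J$ is topologically exact.

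*Topologically exact* means that for every non-empty relatively open $U\subset J$ we have $f^n(U)=J$ for all large $n$. The properties of $J$ assumed in (R) are classical in case (C) [Mi, §§4, 14]. In both cases, exactness implies that $f(J)=J$ and that $J$ has no isolated points. We write $d$ for the metric and $B(x,\rho)$ for open balls in $Y$.

For a continuous $\varphi:J\to\mathbb R$, put
$$\|\varphi\|=\max_J|\varphi|,\qquad S_n\varphi=\sum_{k=0}^{n-1}\varphi\circ f^k,\qquad b(\varphi)=\inf_{n\ge1}\ \max_J\frac1nS_n\varphi .$$
Let $P(\varphi)=\sup_\mu\left(h_\mu(f)+\int\varphi\,d\mu\right)$ be the pressure, where $\mu$ runs over the invariant probability measures on $J$. The potential $\varphi$ is *hyperbolic* if $\max_J\frac1nS_n\varphi<P(\varphi)$ for some $n$, that is, if $P(\varphi)>b(\varphi)$.

Given $\rho>0$, put
$$\theta_n=\sup\{\operatorname{diam}W:\ x\in J,\ W\text{ a connected component of }f^{-n}(B(x,\rho))\}.$$
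The *Polynomial Shrinking Condition with exponent $\beta$* says that $\theta_n=O(n^{-\beta})$ for some $\rho>0$.

**Theorem 1.** *Let $f$ satisfy the Polynomial Shrinking Condition with exponent $\beta>1$. Then for each $\alpha\in(1/\beta,1]$, every Hölder continuous $\varphi:J\to\mathbb R$ of exponent $\alpha$ is hyperbolic.*

This contains the Main Theorem of Li and Rivera-Letelier [LR]. Their complex case is (C). In their real case, $f$ is $C^3$ with finitely many critical points, all non-flat, and $J$ is its Julia set, assumed to have the properties listed in (R). Such a map is strictly monotone between consecutive critical points, so it falls under (R). As in [LR], the set $J$ may be a Cantor set and may contain critical points.

### Previous work

The only earlier proof of the Main Theorem of [LR] that I know is the original one, which develops a strategy of Inoquio-Renteria and Rivera-Letelier [IR]. It starts with an ergodic maximizing measure and applies the ergodic theorem in the natural extension. It then builds an infinite "iterated multivalued function system", proves that this system is free, and compares radii of convergence of generating series. A lemma of Przytycki converts the resulting estimate into one for the pressure. Measures on periodic orbits need a second construction and count, which in the complex case is quoted from [IR].

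Versions of the key lemma of [IR] were later proved for multimodal maps [Li] and for intermittent maps [CIR, CM]. The proof in [CIR] is a simplified one for Manneville–Pomeau maps, and it still builds a free iterated function system.

Several ideas used below have precedents. Lemma 1 is a form of a lemma of Peres [Pe], of which Ralston [Ra] gave an elementary proof. Chen, Kao and Park [CKP] used Peres' lemma to simplify a pressure gap argument for geodesic flows. Gaining pressure by inserting rare detours into an almost optimal orbit is a familiar idea for systems with specification. Climenhaga and Cyr [CC] carry it out for subshifts, allowing errors of size $o(\log n)$. A logarithmic threshold also appears in the work of Jiang, Li and Sun [JLS] on expanding covering maps.

### What is new

The main contribution is the proof. It consists of three short lemmas and uses no maximizing measure, ergodic theorem, infinite function system or generating series. One finite count handles the real, complex, periodic and non-periodic cases. The proof gives the following inequality, in which
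$$\omega(t)=\sup\{|\varphi(x)-\varphi(y)|:x,y\in J,\ d(x,y)\le t\},\qquad \Delta_n=\sum_{k=1}^n\omega(\theta_k).$$

**Theorem 2.** *In case (C) or (R), fix $\rho>0$ and a continuous $\varphi:J\to\mathbb R$. There is a constant $C$ such that for all large $n$,*
$$P(\varphi)-b(\varphi)\ \ge\ \frac{\log n-2\Delta_n-C}{n}.$$

**Theorem 2 implies Theorem 1.** Under the hypotheses of Theorem 1, $\omega(\theta_k)=O(k^{-\alpha\beta})$ with $\alpha\beta>1$. So $\Delta_n$ is bounded, and the right-hand side is positive for large $n$. ∎

We use one fact about pressure. A set $E\subset J$ is *$(m,\delta)$-separated* if any distinct $y,y'\in E$ satisfy $d(f^k(y),f^k(y'))>\delta$ for some $0\le k<m$. By the variational principle [Wa, §9.1 and Theorem 9.10], for every $\delta>0$,
$$P(\varphi)\ \ge\ \limsup_{m\to\infty}\frac1m\log\ \sup_{E}\ \sum_{y\in E}e^{S_m\varphi(y)},\tag{1}$$
where $E$ runs over the $(m,\delta)$-separated sets.

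## 2. Three lemmas

A *backward orbit* of $x_0\in J$ is a sequence $\mathbf x=(x_k)_{k\ge0}$ in $J$ with $f(x_{k+1})=x_k$. Its partial sums are
$$s_0(\mathbf x)=0,\qquad s_k(\mathbf x)=\varphi(x_1)+\dots+\varphi(x_k)=S_k\varphi(x_k).$$
Since $f(J)=J$, every finite chain of preimages in $J$ extends to a backward orbit.

**Lemma 1 (one good orbit).** *If $b(\varphi)=0$, there is a backward orbit whose partial sums are bounded below.*

*Proof.* Suppose not. The backward orbits form a compact subset of $J^{\mathbb N}$, and the open sets $\{s_k<-1\}$ cover it. So there is $\ell$ such that every backward orbit has $s_k<-1$ for some $1\le k\le\ell$.

Apply this repeatedly to cut any backward orbit into consecutive blocks, each of length at most $\ell$ and with sum less than $-1$. This gives $s_n\le-\lfloor n/\ell\rfloor+\ell\|\varphi\|$ for all $n$. Every point of $J$ is the $n$-th term of a backward orbit, so $\max_JS_n\varphi<0$ for large $n$. This contradicts $b(\varphi)=0$. ∎

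**Lemma 2 (shadowing).** *For every backward orbit $(z_k)$ there are $j\ge0$ and a non-empty relatively open $V\subset J$ with the following property. For each $n\ge1$, every point of $V$ has a backward orbit $(v_k)$ with*
$$d(v_k,z_{j+k})\le\theta_k\qquad(1\le k\le n).$$

*Proof.* Reducing $\rho$ does not increase $\theta_k$, so assume $2\rho<\operatorname{diam}J$. Given $j$, let $B=B(z_j,\rho)$, and let $W_n$ be the component of $f^{-n}(B)$ containing $z_{j+n}$. Then $f(W_{n+1})\subset W_n$, so the sets $f^n(W_n)$ decrease. It suffices to find $j$ and an open set $A$ meeting $J$ such that
$$A\subset f^n(W_n)\quad\text{for infinitely many, and hence all, }n.\tag{2}$$
Indeed, put $V=A\cap J$. Given $v\in V$, choose $v_n\in W_n$ with $f^n(v_n)=v$. For $k\le n$, the point $v_k=f^{n-k}(v_n)$ lies in $W_k$, as does $z_{j+k}$. It lies in $J$ because $f^{-1}(J)=J$.

In case (C), the map $f^n:W_n\to B$ is open and proper, hence onto. Take $j=0$ and $A=B$.

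In case (R), let $F$ be the set of $z\in J$ such that at least one of the intervals $(z-\rho,z)$ and $(z,z+\rho)$ misses $J$. Points of $J$ whose left interval misses $J$ are at least $\rho$ apart, and likewise on the right. So $F$ is finite.

*Suppose some $z_j$ is not in $F$.* Since $J\not\subset B$, the closed set $Y\setminus f^{-n}(B)$ is non-empty. Move from $z_{j+n}$ to a nearest point of this set. Until we arrive we stay in $W_n$, while the image under $f^n$ moves from $z_j$ to $z_j\pm\rho$. Thus $f^n(W_n)$ contains $(z_j-\rho,z_j)$ or $(z_j,z_j+\rho)$. Both intervals meet $J$, and one of them occurs for infinitely many $n$. This gives (2).

*Suppose every $z_k$ is in $F$.* Some point then occurs infinitely often in $(z_k)$. It is periodic, say of period $p$, and every $z_k$ is one of its iterates. Hence $z_{k+p}=f^p(z_{k+p})=z_k$ for all $k$. Put $j=0$, $z=z_0$ and $g=f^p$. By symmetry assume that $(z-\rho,z)$ misses $J$, so that $J$ accumulates at $z$ from the right.

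Choose $T=[z,t]\subset B$, with $t>z$, so short that $g$ is strictly monotone on $T$ and $g(T)\subset B$. Since $g$ cannot send a point of $J$ into $(z-\rho,z)$, it is increasing on $T$. Exactness rules out $g(T)\subset T$, so $g(T)\supset T$. Therefore $h=(g|_T)^{-1}$ maps $T$ into itself and fixes $z$. The interval $h^m(T)$ contains $z=z_{mp}$, and $f^{mp}$ maps it onto $T\subset B$. So $h^m(T)\subset W_{mp}$ for all $m$, and (2) holds with $A=(z,t)$. ∎

**Lemma 3 (branching once).** *There is an integer $M\ge1$, depending only on $f|_J$, with the following property. Let $n\ge M$ and $D\ge0$. If every point of $J$ has a backward orbit with $s_k\ge-D$ for all $k\le n$, then*
$$P(\varphi)\ \ge\ \frac{\log\lfloor n/M\rfloor-2D-M\|\varphi\|}{n}.$$

*Proof.* Choose $\delta>0$ and two non-empty relatively open subsets of $J$ at distance greater than $2\delta$. Choose $M$ such that $f^M$ maps each of them onto $J$. Then every point of $J$ has two preimages under $f^M$ that are more than $2\delta$ apart.

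Call a backward orbit *good* if $s_k\ge-D$ for all $k\le n$. Put $N=\lfloor n/M\rfloor$ and $K=2D+M\|\varphi\|$. Given $x\in J$, fix a good backward orbit $(x_k)$ of $x$. For $i=1,\dots,N$, construct $y_i\in f^{-n}(x)$ in three moves:

1. Follow $(x_k)$ back to $x_{(i-1)M}$.
2. Go back $M$ more steps, to a point $u_i$ with $d(u_i,x_{iM})>\delta$.
3. Follow a good backward orbit of $u_i$ for the remaining $n-iM$ steps.

The three moves contribute at least $-D$, $-M\|\varphi\|$ and $-D$ to the Birkhoff sum, so $S_n\varphi(y_i)\ge-K$. If $i<i'$, then
$$f^{n-iM}(y_i)=u_i\quad\text{and}\quad f^{n-iM}(y_{i'})=x_{iM}.$$
So $E(x)=\{y_1,\dots,y_N\}$ has $N$ points and is $(n,\delta)$-separated.

Now iterate: put $E_0=\{x\}$ and $E_{q+1}=\bigcup_{w\in E_q}E(w)$. Two points of $E_{q+1}$ either lie in the same $E(w)$ or are sent by $f^n$ to distinct points of $E_q$. By induction, $E_q$ is a $(qn,\delta)$-separated set of $N^q$ points, and $S_{qn}\varphi\ge-qK$ on it. Then (1) gives $P(\varphi)\ge(\log N-K)/n$. ∎

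## 3. Proof of Theorem 2

Subtracting a constant from $\varphi$ changes neither $P(\varphi)-b(\varphi)$ nor $\Delta_n$, so assume $b(\varphi)=0$. Let $(z_k)$ be given by Lemma 1, and let $j$ and $V$ be given by Lemma 2. The partial sums of the tail $(z_{j+k})_{k\ge0}$ are also bounded below, say by $-D_0\le0$. By exactness, choose $L$ with $f^L(V)=J$.

Let $n\ge M$ and $x\in J$. Go back $L$ steps from $x$ to a point of $V$, and continue along the backward orbit $(v_k)$ of Lemma 2. For $1\le k\le n$ we have $\varphi(v_k)\ge\varphi(z_{j+k})-\omega(\theta_k)$. So the resulting backward orbit of $x$ satisfies
$$s_k\ \ge\ -(L\|\varphi\|+D_0+\Delta_n)\qquad(0\le k\le n).$$
Lemma 3 and the inequality $\lfloor n/M\rfloor\ge n/(2M)$ now give
$$P(\varphi)\ \ge\ \frac{\log n-2\Delta_n-C}{n},\qquad C=\log(2M)+2D_0+(2L+M)\|\varphi\|.$$
This proves Theorem 2, and with it Theorem 1. ∎

## 4. By-products

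Nothing in this section is needed for Theorem 1.

**The Key Lemma of [LR] holds at every point.** The sets $E_q$ in Lemma 3 lie in $f^{-qn}(x)$, and $x$ is arbitrary. So, under the hypotheses of Theorem 1, every $x\in J$ and every invariant probability measure $\nu$ on $J$ satisfy
$$\limsup_{m\to\infty}\frac1m\log\sum_{y\in f^{-m}(x)}e^{S_m\varphi(y)}\ >\ b(\varphi)\ \ge\ \int\varphi\,d\nu .$$
The Key Lemma of [LR] is the inequality between the outer terms, for ergodic $\nu$ and $\nu$-almost every $x$.

**The critical exponent.** Theorem 2 does not require $\Delta_n$ to be bounded.

**Corollary.** *If $f$ satisfies the Polynomial Shrinking Condition with exponent $\beta>0$, and $\omega(t)=o(t^{1/\beta})$ as $t\to0$, then $\varphi$ is hyperbolic.*

*Proof.* Here $\omega(\theta_k)=o(1/k)$, so $\Delta_n=o(\log n)$. Apply Theorem 2. ∎

In the class (R), and for every $\beta\ge1$, one cannot replace $o$ by $O$. The following example is a continuous version of the intermittent example discussed in [LR].

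Put $c=2^{1/\beta}-1$ and $g(x)=x(1+cx^{1/\beta})^{-\beta}$. Then
$$g'(x)=(1+cx^{1/\beta})^{-\beta-1}\quad\text{and}\quad g^n(1)=(1+cn)^{-\beta},$$
and $g$ is an increasing concave homeomorphism from $[0,1]$ onto $[0,\frac12]$. Let $f$ be the continuous map of $J=[0,1]$ with inverse branches $g_0=g$ and $g_1=1-g$. For $w\in\{0,1\}^n$, put $I_w=g_{w_1}\circ\dots\circ g_{w_n}([0,1])$. These intervals tile $[0,1]$, and $f^n$ maps each of them onto $[0,1]$.

By concavity, each branch sends an interval of length $t$ to one of length at most $g(t)$. So $|I_w|\le(1+cn)^{-\beta}$, and $f$ is exact. For $\rho=\frac14$, a component of $f^{-n}(B(x,\rho))$ contains no $I_w$, so it lies in at most two of them. Hence $\theta_n\le2(1+cn)^{-\beta}$.

The potential $\varphi(x)=-3(1+c)x^{1/\beta}$ is Hölder of exponent $1/\beta$. Since $\varphi\le0=\varphi(0)$ and $f(0)=0$, we have $b(\varphi)=0$. On $I_{0^{i-1}1}$ we have $x\ge g^i(1)$, so $\varphi\le-3/i$. Therefore $e^{S_k\varphi}\le(k+1)^{-3}$ on $I_{0^{k-1}1}$. Every word is a concatenation of blocks $0^{k-1}1$ followed by zeros, so
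$$\sum_{w\in\{0,1\}^n}\max_{I_w}e^{S_n\varphi}\ \le\ \sum_{q\ge0}\Big(\sum_{k\ge1}(k+1)^{-3}\Big)^q\ <\ 2 .$$
The intervals $I_w$ exhibit $f$ as a factor of the full $2$-shift, and the last bound shows that the lift of $\varphi$ has pressure at most $0$. Pressure does not increase on passing to a factor [Wa, Theorem 9.8]. Thus $P(\varphi)\le0=b(\varphi)$, and $\varphi$ is not hyperbolic.
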